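\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A sliding argument for cavity problems in discontinuous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of dos Prazeres and Teixeira. In a bounded measurable elliptic medium, nonnegative minima of the Alt--Caffarelli functional grow exactly linearly from free boundary points, their positivity set has uniform density, and their free boundary has Hausdorff dimension at most $n-\varsigma$. Both growth bounds come from one differential inequality for the volume between two graphs. Sliding the harmonic replacement gives the upper bound, and sliding a cone gives the lower bound. Neither compactness nor iteration is needed for these bounds, and the constants depend only on dimension and ellipticity.
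\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$ be an open set and let $a=(a_{ij}(X))$ be a measurable symmetric matrix with
\begin{equation}\label{ellip}
\lambda\,\mathrm{Id}\le a(X)\le\Lambda\,\mathrm{Id},\qquad 0<\lambda\le\Lambda .
\end{equation}
We consider the functional
\begin{equation}\label{AC}
\mathscr{F}(u;B)=\int_B\Big\{\frac12\langle a(X)\nabla u,\nabla u\rangle+\chi_{\{u>0\}}\Big\}\,dX .
\end{equation}
A function $u\in H^1_{\mathrm{loc}}(\Omega)$ is a \emph{local minimum} if $\mathscr{F}(u;B)\le\mathscr{F}(v;B)$ for every ball $B\Subset\Omega$ and every $v\in u+H^1_0(B)$. Its free boundary is $\Gamma:=\partial\{u>0\}\cap\Omega$. A constant is \emph{universal} if it depends only on $n$, $\lambda$ and $\Lambda$, and $|E|$ denotes the Lebesgue measure of $E$.

\medskip

For $a=\mathrm{Id}$ this is the model for jets and cavities studied by Alt and Caffarelli \cite{AC}, whose analysis starts from a gradient bound. Under \eqref{ellip} alone there is no such bound, even for $a$-harmonic functions, that is, weak solutions of $\dv(a\nabla h)=0$. Dos Prazeres and Teixeira \cite[Theorem 1.1]{PT} discovered that linear growth nevertheless survives at free boundary points. The purpose of this note is to give a simpler proof of their theorem.

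\begin{theorem}\label{main}
Let $u\ge0$ be a local minimum of \eqref{AC}. Then $u$ is continuous, and there are universal constants $C,\theta>0$ and $0<\varsigma\le1$ with the following properties. For every $Z_0\in\Gamma$ and $0<r<\frac12\dist(Z_0,\partial\Omega)$,
$$
C^{-1}r\le\sup_{B_r(Z_0)}u\le Cr
\qquad\text{and}\qquad
|\{u>0\}\cap B_r(Z_0)|\ge\theta r^n .
$$
Moreover $\Gamma$ has locally finite $\mathcal{H}^{n-\varsigma}$ measure in $\Omega$, so that
$$
\dim_{\mathcal H}\Gamma\le n-\varsigma .
$$
\end{theorem}

In \cite{PT} the constant $C$ may also depend on $\|u\|_{L^2(\Omega)}$. When $\Omega$ is a Lipschitz domain, as it is there, $\partial\Omega$ has dimension $n-1$, and so the last bound holds for the whole of $\partial\{u>0\}$.

\medskip

The proof of the upper bound in \cite{PT} has three stages: a uniform H\"older estimate for minima, a flatness lemma proved by compactness along a sequence of media, and a dyadic iteration. The lower bound has two more: growth in terms of the distance to $\Gamma$, and Caffarelli's polygonal chain argument, which uses the upper bound. The theorem has since been extended to singular weights \cite{LST} and unbounded jumps \cite{ST}, in both cases starting from a Campanato iteration for minima; see also \cite{PeT} for quasi-minima. For the Laplacian, the dichotomy of De Silva and Savin \cite{DS}, which also underlies the recent short proof \cite{Ma} for the Alt--Phillips problem, avoids compactness but keeps an induction over scales. One can also extract the upper bound from the Harnack inequality of DiBenedetto and Trudinger \cite{DT} for inhomogeneous De Giorgi classes, which moves the work into that theory.

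\medskip

Here the five stages are replaced by two applications of one elementary lemma. We slide a comparison graph across the graph of $u$ and call $V(t)$ the volume cut off at time $t$. Minimality and the Sobolev inequality give $V\le C(V')^{1+1/n}$, and therefore $V'(t)\ge ct^n$.
\begin{itemize}
\item If we slide the $a$-harmonic replacement $h$ of $u$ in $B_r$, then $V'\le|B_r|$. Hence $|u-h|\le Cr$ \emph{pointwise}, and Harnack's inequality for $h$ gives the upper bound.
\item If we slide a cone, then $V'$ is at most the measure of a shell of thickness $\sup_{B_r}u$. This gives the lower bound.
\end{itemize}
The only elliptic theory required is Moser's theorem for the linear equation $\dv(a\nabla h)=0$. We use no Euler--Lagrange equation for $u$ and no prior regularity of $u$.

\medskip

The ingredients are classical. Comparison with the harmonic replacement in the energy norm goes back to \cite{AC}. Obtaining $L^\infty$ bounds by truncation is the method of De Giorgi and Stampacchia \cite{St}, and its formulation as a differential inequality is found in \cite[Chapter 2]{LU}. The cone argument is modeled on De Giorgi's density estimate for minimal surfaces and on its counterpart for phase transitions by Caffarelli and C\'ordoba \cite{CC}; see \cite{PV} for density estimates in a Bernoulli-type setting. The final passage from growth to porosity is the standard one, also followed in \cite{PT}. Our contribution is the observation that the two comparisons above reduce both growth bounds to the same lemma.

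\medskip

Theorem \ref{main} is proved in Sections \ref{prelim}--\ref{geom}. Section \ref{sing} is a supplement on the singular perturbations also treated in \cite{PT}. Our upper bound applies unchanged to their minima. In \cite[Theorem 3.1]{PT} that bound is stated for limits of arbitrary solutions of the perturbed equation, and we show by an example that minimality cannot be dropped.

\section{Preliminaries}\label{prelim}

We quote two facts. The first is the Sobolev inequality $\|w\|_{L^{n/(n-1)}}\le S_n\|\nabla w\|_{L^1}$ for $w\in W^{1,1}_0(B)$. The second is the following; see \cite{Mo} or \cite[Chapter 8]{GT}.

\begin{theorem}[Moser]\label{moser}
An $a$-harmonic function $h\in H^1(B_{2r})$ is continuous in $B_{2r}$. If $h\ge0$, then $\sup_{B_r}h\le C_H\inf_{B_r}h$, with $C_H$ universal.
\end{theorem}

The next lemma will give both growth bounds.

\begin{lemma}[Sliding lemma]\label{slide}
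Let $w_t$, $0<t<T$, be nonnegative functions in $H^1_0(B)$, where $B$ is a ball, and put
$$
E_t:=\{w_t>0\},\qquad V(t):=\int_Bw_t\,dX .
$$
Assume that $V$ is positive and Lipschitz on $(0,T)$ and that, for a constant $K>0$,
\begin{equation}\label{hyp}
\int_{E_t}\big(1+|\nabla w_t|^2\big)\,dX\le K\,V'(t)\quad\text{for a.e. }t .
\end{equation}
Then $V'(t)\ge c\,t^n$ for a.e. $t\in(0,T)$, where $c=c(n,K)>0$.
\end{lemma}

\begin{proof}
By \eqref{hyp}, both $|E_t|$ and $\int|\nabla w_t|$ are at most $KV'(t)$. The H\"older and Sobolev inequalities give
$$
V(t)\le S_n|E_t|^{1/n}\int_B|\nabla w_t|\,dX\le S_n\big(KV'(t)\big)^{1+1/n}.
$$
Thus $V'\ge c_1V^{n/(n+1)}$ a.e., with $c_1=c_1(n,K)>0$. Since $V>0$, this says that $(V^{1/(n+1)})'\ge c_1/(n+1)$. Integrating, $V(t)^{1/(n+1)}\ge c_1t/(n+1)$, and so $V'(t)\ge c_1\big(c_1t/(n+1)\big)^n$.
\end{proof}

\section{Lipschitz estimate at free boundary points}\label{upper}

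We obtain the upper bound in the form of a Harnack inequality with an additive error.

\begin{theorem}\label{harnack}
Every local minimum $u$ of \eqref{AC} has a continuous representative. If $u\ge0$ and $B_{2r}(Y)\Subset\Omega$, then, for a universal constant $C_1$,
\begin{equation}\label{H}
\sup_{B_r(Y)}u\le C_1\Big(\inf_{B_r(Y)}u+r\Big).
\end{equation}
\end{theorem}

Both statements are inherited from $a$-harmonic functions through the following estimate.

\begin{lemma}\label{close}
Let $u$ be a local minimum, let $B\Subset\Omega$ be a ball of radius $r$, and let $h\in u+H^1_0(B)$ be $a$-harmonic. Then $|u-h|\le C_0r$ a.e. in $B$, with $C_0$ universal.
\end{lemma}

\begin{proof}
Put $z=u-h$, and let $T>0$ be any number for which $\{|z|>T\}$ has positive measure. We must show that $T\le C_0r$. For $0<t<T$ write $s=T-t$ and set
$$
w_t:=(|z|-s)^+\in H^1_0(B),\qquad\text{so that}\quad E_t=\{|z|>s\}.
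$$
Then $V(t)=\int_{T-t}^\infty|\{|z|>\sigma\}|\,d\sigma$ is positive and Lipschitz, and $V'(t)=|E_t|$ a.e.

Let $D(v)=\frac12\int_B\langle a\nabla v,\nabla v\rangle\,dX$. Since $h$ is $a$-harmonic, $D(h+\zeta)=D(h)+D(\zeta)$ for all $\zeta\in H^1_0(B)$. We compare $u=h+z$ with
$$
v:=h+\bar z,\qquad \bar z:=\max\{-s,\min\{z,s\}\}.
$$
As $v=u$ outside $E_t$, the volume terms in $\mathscr F(u;B)$ and $\mathscr F(v;B)$ differ by at most $|E_t|$. Minimality therefore gives
\begin{equation}\label{comp}
\frac\lambda2\int_{E_t}|\nabla w_t|^2\,dX\le D(z)-D(\bar z)=D(u)-D(v)\le|E_t| .
\end{equation}
So \eqref{hyp} holds with $K=1+2/\lambda$. By Lemma \ref{slide}, $ct^n\le|E_t|\le|B|$ for a.e. $t<T$, whence $T\le C_0r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Let $h$ be the $a$-harmonic replacement of $u$ in $B_{2r}(Y)$. It is continuous, and $|u-h|\le2C_0r$ a.e. Hence the essential oscillation of $u$ on $B_\rho(Y)$ has a limit at most $4C_0r$ as $\rho\to0$. Since $r$ can be taken arbitrarily small, this limit is zero at every $Y\in\Omega$. Thus $u$ has a continuous representative, which we use from now on.

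If $u\ge0$, then $h+2C_0r\ge u$ is a nonnegative $a$-harmonic function. By Theorem \ref{moser},
\[
\sup_{B_r(Y)}u\le C_H\inf_{B_r(Y)}(h+2C_0r)\le C_H\Big(\inf_{B_r(Y)}u+4C_0r\Big).\qedhere
\]
\end{proof}

\section{Nondegeneracy and geometry of the free boundary}\label{geom}

Throughout this section $u\ge0$ is a local minimum of \eqref{AC}. We apply the sliding lemma a second time, now to a cone.

\begin{theorem}[Nondegeneracy]\label{nondeg}
If $Z\in\overline{\{u>0\}}$ and $B_r(Z)\Subset\Omega$, then $\sup_{B_r(Z)}u\ge c_0r$, with $c_0>0$ universal.
\end{theorem}

\begin{proof}
Take $Z=0$ and let $M=\sup_{B_r}u$. We may assume $M<r/2$. For $0<t<r/2$ define, in $B_r$,
$$
\psi_t(X):=(|X|-t)^+,\qquad w_t:=(u-\psi_t)^+ .
$$
Since $w_t=0$ for $|X|\ge t+M$, we have $w_t\in H^1_0(B_r)$. Since $w_t=u\not\equiv0$ in $B_t$, we have $V(t)>0$. For fixed $X$, the function $t\mapsto w_t(X)$ is $1$-Lipschitz, with derivative $1$ when $t<|X|<t+u(X)$ and derivative $0$ for almost every other $t$. By Fubini's theorem, $V$ is Lipschitz and, for a.e. $t$,
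$$
V'(t)=|A_t|,\qquad A_t:=\{X\in B_r:\ t<|X|<t+u(X)\}=E_t\setminus\overline{B_t}.
$$

We compare $u$ with $u-w_t=\min\{u,\psi_t\}$. The two functions differ only on $E_t$, where $u>0$ and the competitor equals $\psi_t$. The cone $\psi_t$ carries no energy in $B_t$ and has slope one outside it. Hence
$$
\int_{E_t}\Big(\frac\lambda2|\nabla u|^2+1\Big)\,dX\le\Big(\frac\Lambda2+1\Big)|A_t|=\Big(\frac\Lambda2+1\Big)V'(t).
$$
As $|\nabla w_t|^2\le2|\nabla u|^2+2$, condition \eqref{hyp} holds with a universal $K$. Lemma \ref{slide} gives, for a.e. $t<r/2$,
$$
c\,t^n\le|A_t|\le|B_{t+M}\setminus B_t|\le n|B_1|\,r^{n-1}M .
$$
Letting $t\to r/2$ finishes the proof.
\end{proof}

\begin{corollary}\label{ball}
There is a universal $\mu>0$ such that, if $Z\in\Gamma$ and $B_r(Z)\Subset\Omega$, then $\{u>0\}\cap B_r(Z)$ contains a ball of radius $\mu r$.
\end{corollary}

\begin{proof}
By Theorem \ref{nondeg} there is $Y\in\overline{B_{r/2}(Z)}$ with $u(Y)\ge c_0r/2$. Take $\mu=\min\{1/4,\,c_0/(4C_1)\}$. Then $B_{2\mu r}(Y)\subset B_r(Z)$, and \eqref{H} gives
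\[
\inf_{B_{\mu r}(Y)}u\ge\frac{c_0r}{2C_1}-\mu r>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{harnack}, $u$ is continuous. So $u(Z_0)=0$, and \eqref{H} is the upper bound. The lower bound is Theorem \ref{nondeg}. Corollary \ref{ball} gives the density estimate with $\theta=\mu^n|B_1|$.

For the dimension, fix an odd integer $N>3\sqrt n/\mu$. Divide a closed cube $Q\subset\Omega$ of side $\ell$ into $N^n$ equal closed cubes. We claim that one of them misses $\Gamma$. Indeed, if the central one contains a point $Z\in\Gamma$, then $B_{\ell/3}(Z)\subset Q$ contains a ball of radius $\mu\ell/3$ in which $u>0$. A subcube containing the center of that ball has diameter $\sqrt n\,\ell/N<\mu\ell/3$, and so lies inside the ball.

Applying the claim repeatedly, we cover $\Gamma\cap Q$ by $(N^n-1)^k$ cubes of side $N^{-k}\ell$, for every $k$. Define $\varsigma\in(0,1]$ by $N^{n-\varsigma}=N^n-1$. The $(n-\varsigma)$-th powers of the diameters of these cubes add up to $(\sqrt n\,\ell)^{n-\varsigma}$, whatever $k$ is. Therefore $\mathcal H^{n-\varsigma}(\Gamma\cap Q)<\infty$.
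\end{proof}

\section{Singularly perturbed problems}\label{sing}

Nothing in this section is needed for Theorem \ref{main}. Let $\beta$ be a bounded function supported in $[0,1]$, and put $\beta_\epsilon(t)=\epsilon^{-1}\beta(t/\epsilon)$. Let $\mathscr F_\epsilon$ be the functional \eqref{AC} with $\chi_{\{u>0\}}$ replaced by $\int_0^u\beta_\epsilon$. The associated equation is
\begin{equation}\label{eps}
\dv(a(X)\nabla u_\epsilon)=\beta_\epsilon(u_\epsilon).
\end{equation}

\begin{corollary}\label{cor-eps}
Nonnegative local minima $u_\epsilon$ of $\mathscr F_\epsilon$ satisfy \eqref{H} with a constant $C$ depending only on $n,\lambda,\Lambda$ and $\|\beta\|_{L^1}$. If $u_0$ is a locally uniform limit of such minima, $u_0(\xi)=0$ and $d=\dist(\xi,\partial\Omega)$, then
$$
u_0(X)\le\max\big\{C,\ 2d^{-1}\|u_0\|_{L^\infty(\Omega)}\big\}\,|X-\xi|\quad\text{for all }X\in\Omega\setminus\{\xi\} .
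$$
\end{corollary}

\begin{proof}
In Section \ref{upper} the volume term entered only through the last inequality of \eqref{comp}. For $\mathscr F_\epsilon$ that inequality holds with $\|\beta\|_{L^1}|E_t|$ on the right. So \eqref{H} holds uniformly in $\epsilon$ and passes to $u_0$. This settles the case $|X-\xi|<d/2$, and the other case is trivial.
\end{proof}

For arbitrary solutions of \eqref{eps}, there is no such estimate with a constant depending only on $n,\lambda,\Lambda,\beta,d$ and an $L^\infty$ bound. The example below borrows from David and Mayboroda \cite{DM} the idea of designing a self-similar medium around a planar Cantor set.

\begin{proposition}\label{example}
Let $n=2$ and $\beta=\frac12\chi_{(0,1)}$. There are fixed $\lambda,\Lambda$ with the following property. For every $L>0$ there are a matrix $a$ satisfying \eqref{ellip} and, for all small $\epsilon$, weak solutions $0\le u_\epsilon\le1$ of \eqref{eps} in $B_1$, which converge uniformly to a function $u_0$ such that
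$$
u_0(\xi)=0\quad\text{and}\quad u_0(X)>L|X-\xi|\qquad\text{for some }\xi,X\in B_{1/2}.
$$
\end{proposition}

\begin{proof}
By the \emph{flux} of a function $\phi$ on a circle we mean $\langle a\nabla\phi,\nu\rangle$, where $\nu$ is the unit normal pointing away from the center.

\emph{Step 1: one cell.} Let $S_j(X)=p_j+X/3$, where $p_1,\dots,p_4$ are the points $(\pm\frac12,0)$, $(0,\pm\frac12)$. The closed discs $S_j(\overline{B_1})$ are disjoint and lie in $B_1$. Let $P$ be their complement in $B_1$, and let $H$ be harmonic in $P$, equal to $1$ on the outer circle and to $1/4$ on the inner ones. By Hopf's lemma, $\partial_\nu H$ is smooth and positive on all five circles. If $F$ is its integral over the outer circle, then by symmetry its integral over each inner circle is $F/4$.

On each circle choose an orientation-preserving diffeomorphism that carries the measure $\partial_\nu H\,d\mathcal H^1$ to a multiple of arc length. Interpolating the angular variable with the identity in disjoint collars, extend these maps to a diffeomorphism $\Phi$ of $\overline P$. Put
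$$
\phi_0:=H\circ\Phi^{-1},\qquad a_0:=\frac{8\pi}{F}\,\frac{D\Phi\,D\Phi^{T}}{\det D\Phi}\circ\Phi^{-1}.
$$
The matrix $a_0$ is symmetric and uniformly elliptic. By a change of variables, $\phi_0$ is $a_0$-harmonic, with constant flux $4$ on the outer circle and constant flux $3$ on the inner ones.

\emph{Step 2: $m$ generations.} Fix $m\ge1$ and let $M=\frac14(4/3)^m$ and $R=3^{-m}$. For every composition $S$ of $k$ of the maps $S_j$, with $0\le k<m$, define
$$
\phi:=M4^{-k}\,\phi_0\circ S^{-1},\qquad a:=a_0\circ S^{-1}\qquad\text{in }S(P).
$$
Outside $B_1$ put $\phi=M(1+4\log|X|)$ and $a=\mathrm{Id}$. There remain $4^m$ discs of radius $R$. In each of them, with $s$ the distance to its center, put
$$
\phi:=\frac{s^2}{2R}-\frac R4,\qquad a:=\frac{R^2}{s^2}\,\mathrm{Id}\qquad\text{for }\frac R{\sqrt2}<s<R,
$$
and put $\phi=0$, $a=\mathrm{Id}$ for $s\le R/\sqrt2$. In these annuli $a\nabla\phi=R\nabla\log s$ is divergence free, and $\langle a\nabla\phi,\nabla\phi\rangle=1$.

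On each interface circle of radius $3^{-k}$, $0\le k\le m$, the function $\phi$ has value $M4^{-k}$ and flux $4M(3/4)^k$ from both sides. Also $\phi\ge R/4$ outside the last discs. Thus $\phi\ge0$ is locally Lipschitz and, for some $\tau>0$,
\begin{equation}\label{phi}
\dv(a\nabla\phi)=0\ \text{ in }\{\phi>0\},\qquad
\langle a\nabla\phi,\nabla\phi\rangle=1\ \text{ in }\{0<\phi<\tau\}.
\end{equation}
The ellipticity constants of $a$ do not depend on $m$.

Now replace $\phi$ and $a$ by $\delta\phi(\cdot/\delta)$ and $a(\cdot/\delta)$, where $\delta<1/2$ is so small that $\delta M(1+4\log(1/\delta))\le1$. Then \eqref{phi} still holds, with a smaller $\tau$, and $\phi\le1$ in $B_1$. Moreover $\phi$ vanishes at some $\xi\in B_\delta$, while for $|X|=\delta$,
$$
\phi(X)=\delta M>\tfrac M2\,|X-\xi| .
$$

\emph{Step 3: the solutions.} For $2\epsilon<\tau$, let $g_\epsilon(t)=t^2/(4\epsilon)$ on $[0,2\epsilon]$ and $g_\epsilon(t)=t-\epsilon$ for $t\ge2\epsilon$. Set $u_\epsilon=g_\epsilon(\phi)$. Given $\eta\in C_c^\infty(B_1)$, the Lipschitz function $\eta\,g_\epsilon'(\phi)$ vanishes on $\{\phi=0\}$, so it is an admissible test function in \eqref{phi}. This yields
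$$
\int\langle a\nabla u_\epsilon,\nabla\eta\rangle\,dX=-\frac1{2\epsilon}\int_{\{0<\phi<2\epsilon\}}\eta\,dX=-\int\beta_\epsilon(u_\epsilon)\,\eta\,dX,
$$
which is \eqref{eps}. Finally $u_\epsilon\ge0$ and $0\le\phi-u_\epsilon\le\epsilon$, so $u_0=\phi$. It remains to choose $m$ with $M\ge2L$.
\end{proof}

Thus \cite[Theorem 3.1]{PT} needs a hypothesis beyond the equation. Corollary \ref{cor-eps} proves it for limits of minima, which is the case used for the geometric estimates of that paper.

\end{document}
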